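\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Siegel cusp forms and quadratic forms of given determinant]{Fourier coefficients of Siegel cusp forms at quadratic forms of given determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
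For a Siegel cusp form of degree $n \geq 4$ and weight $k \geq n+2$ we show that the sum of the squared Fourier coefficients over all classes of determinant $D$ is $O(D^{k-1/12+\varepsilon})$. The saving over the trivial exponent $k$, previously of order $1/n$, is therefore bounded away from zero as the degree grows.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of an elliptic cusp form are controlled by Hecke eigenvalues, and their size is known by Deligne's theorem. In higher degree Hecke theory says very little about Fourier coefficients, and one is thrown back on older tools, above all the Rankin--Selberg method. This method loses strength quickly, because the functional equation of the Rankin convolution in degree $n$ contains about $2n$ gamma factors. In this paper we show that its coefficients nevertheless satisfy a bound that does not deteriorate with $n$. \\

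Let $\Gamma = \Sp_{2n}(\Z)$, and let
$$F(Z) = \sum_{T} a(T) e(\tr TZ), \qquad Z \in \HH_n,$$
be a Siegel cusp form of weight $k$ for $\Gamma$. Here $T$ runs through the positive definite half-integral symmetric matrices of size $n$. Put $D(T) = \det(2T)$ and
$$r(D) = \sum_{\substack{[T]\\ D(T) = D}} \frac{|a(T)|^2}{\#\Aut(T)},$$
where $[T]$ runs through the classes modulo $\GL_n(\Z)$. These are the coefficients of the Rankin convolution of $F$ with itself. For $F \neq 0$ and large $X$ one has $\sum_{D \leq X} r(D) \asymp X^k$. Thus the bound
\begin{equation}\label{problem}
r(D) \ll D^{k - \eta + \varepsilon}
\end{equation}
is trivial for $\eta = 0$ and false for $\eta > 1$. The value $\eta = 1$ is the conjecture $a(T) \ll D(T)^{k/2 - (n+1)/4+\varepsilon}$ of Resnikoff and Salda\~na \cite{RS}, in mean square over the forms of each single determinant. Let $\eta_n$ denote the supremum of all $\eta$ for which \eqref{problem} holds for every cusp form of degree $n$ and weight $k \geq n+2$.

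Deligne's theorem says that $\eta_1 = 1$. If $n=2$, $F$ is an eigenform that is not a lift and $-D$ is a fundamental discriminant, then $r(D)$ is essentially a moment of central values of degree eight $L$-functions \cite{FM}, and the exponent $\eta = 1$ amounts to the Lindel\"of hypothesis on average, cf.\ \cite{CMS}. For general $n$, B\"ocherer and Raghavan \cite{BR} (see also \cite{Fo}) applied Landau's theorem to the Rankin convolution. Their argument gives
\begin{equation}\label{BR}
\eta_n \geq \Bigl(n + 1 + 2\Bigl[\frac n2\Bigr] + \frac{1}{n+1}\Bigr)^{-1} \sim \frac{1}{2n}.
\end{equation}
Later work has concentrated on a single coefficient $a(T)$. For this the Fourier--Jacobi method of B\"ocherer and Kohnen \cite{BK} gives a better saving, again of order $1/n$, and Wang and Yi \cite{WY} have recently made further progress in degree two. Since there are typically about $D^{(n-1)/2}$ classes of determinant $D$, such pointwise results give nothing for $r(D)$ when $n$ is large. To our knowledge, no lower bound for $\eta_n$ of larger order than $1/n$ has been available. Our main result determines the order of magnitude: we have $\eta_n \asymp 1$.

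\begin{theorem}\label{thm1}
Let $n \geq 4$, $k \geq n+2$ and $\varepsilon > 0$. Then
$$r(D) \ll_{F, \varepsilon} D^{k - \frac{1}{12} + \varepsilon}.$$
More generally, uniformly in $D_0 \in \mathbb{N}$ and $X \geq 1$ we have
\begin{equation}\label{class}
\sum_{D_0 f^2 \leq X} r(D_0f^2) \ll_{F, \varepsilon} X^{k - \frac{1}{12} + \varepsilon}.
\end{equation}
\end{theorem}

This improves on \eqref{BR} for all $n \geq 6$. It does not reach the conjectured exponent $\eta = 1$, which remains open. Some condition on the weight is necessary in \eqref{class}. The theta series of degree 24 of the Leech lattice, weighted by the determinant, is a non-zero cusp form of weight 13 (see \cite{Fr}), and its coefficients vanish unless $D(T)$ is a square.

Chebyshev's inequality turns Theorem \ref{thm1} into a pointwise bound whose exponent exceeds the conjectured one by only $1/2$, whatever the degree.

\begin{cor}\label{cor}
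Let $n \geq 4$ and $k \geq n+2$. For every $D$, all but $O_{F,\varepsilon}(D^{\frac{n-1}{2} - \frac{1}{12} + \varepsilon})$ classes $[T]$ with $D(T) = D$ satisfy $|a(T)| \leq D^{\frac k2 - \frac{n-1}{4}}$.
\end{cor}

We detect the determinant by quadratic characters, as in Heath-Brown's square sieve \cite{HB}. The required input is the following inequality of large sieve type.

\begin{theorem}\label{thm2}
Let $n \geq 4$, $k \geq n+2$, $X \geq 1$ and $P \geq 3$. For complex numbers $|\alpha_p| \leq 1$, indexed by primes, we have
$$\sum_{D \leq X} r(D) \Bigl| \sum_{P < p \leq 2P} \alpha_p \Bigl(\frac{D}{p}\Bigr)\Bigr|^2 \ll_{F, \varepsilon} X^k \Bigl(P + \frac{P^7}{X^{1/2}}\Bigr) (XP)^{\varepsilon}.$$
\end{theorem}

The same method gives a level of distribution that is independent of $n$.

\begin{theorem}\label{thm3}
Let $n \geq 4$, $k \geq n+2$ and $X \geq 1$. For every odd prime $p$ we have
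$$\sum_{\substack{D \leq X\\ p \mid D}} r(D) \ll_{F, \varepsilon} X^k\Bigl(\frac{1}{p} + \frac{p^{7+\varepsilon}}{X^{1/2}}\Bigr).$$
\end{theorem}

A typical reduced matrix of determinant $X$ has entries of size $X^{1/n}$. For large $n$ the moduli in these two theorems may therefore be far larger than the entries of $T$, and $T$ is by no means equidistributed modulo $p$. Two facts make up for this. The first is that the Legendre symbol of $D(T)$ is a quadratic Gauss sum, and so is a combination of additive characters $e(\tr TS)$ in which $pS$ has \emph{rank one} modulo $p$.\footnote{Gauss sums of this kind, and the twists of Siegel modular forms that they define, were studied by Saito \cite{Sa}.} Estimating these characters separately costs a factor $p^{n/2}$. The second is that the critical strip of the Siegel Eisenstein series has width proportional to $n$. For a twist of bounded rank we can shift the contour through almost all of it, which gains a factor of about $(p^2/X)^{n/2}$ in rank one. Both exponents are linear in $n$, so the admissible range for $p$ does not depend on $n$.

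The contour shift passes over up to $n+2$ poles. Only the first residue is computed, in terms of Hecke eigenvalues. The others are removed by a difference operator, and their effect is then controlled by trivial bounds at a smaller value of $X$. \\

\textbf{Notation and conventions.} From now on $n \geq 4$ and $k \geq n+2$. Implied constants may depend on $F$ and $\varepsilon$, and the value of $\varepsilon$ may change from line to line. By the triangle inequality it suffices to prove the theorems for a Hecke eigenform $F$, and we assume that $F$ is one. Vectors are rows, $T[x] = xTx^{\top}$, and $p, p'$ are odd primes. The letter $\nu$ always denotes an odd positive integer with \emph{at most two} prime factors, counted with multiplicity. For $Z = U + iY \in \HH_n$ let $d\mu = (\det Y)^{-n-1} dU\, dY$. If $f$ is a function on $\HH_n$ that is invariant under a congruence subgroup $\Gamma'$, we write $\mm(f)$ for its mean value on $\Gamma' \backslash \HH_n$ and put $\|f\| = \mm(|f|)$. These quantities do not depend on $\Gamma'$, and they do not change if $f$ is composed with an element of $\Sp_{2n}(\Q)$.

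\section{Neighbouring lattices and Hecke eigenvalues}

We equip $\Q^{2n}$ with the form $\langle (x, y), (x', y') \rangle = x y'^{\top} - y x'^{\top}$ and put $L = \Z^{2n}$. Every self-dual lattice is of the form $M = Lh$ with $h \in \Sp_{2n}(\Q)$. Let $\Phi$ be the usual lift of $F$ to $\Gamma \backslash \Sp_{2n}(\R)$, and for $Z = g \cdot iI$ define
$$\Psi_M(Z) = \Phi(hg)\overline{\Phi(g)}.$$
This depends only on $M$ and $Z$. Since $F$ is a cusp form, we have $\Psi_M \ll 1$ uniformly in $M$. Moreover, $\Psi_M(\gamma Z) = \Psi_{M\gamma}(Z)$ for $\gamma \in \Gamma$.

Let $\mathcal{N}(\nu)$ be the set of self-dual lattices $M$ such that $(L+M)/L$ has order $\nu$ and squarefree exponent. By the symplectic elementary divisor theorem this is a single $\Gamma$-orbit. It corresponds to the double coset of $\prod_{p^j \| \nu} {\rm diag}(pI_j, I_{n-j}, p^{-1}I_j, I_{n-j})$. As $F$ is an eigenform, the average of $\Phi(hg)$ over $Lh \in \mathcal{N}(\nu)$ equals $\omega(\nu)\Phi(g)$ for a multiplicative function $\omega$. All $M$ in one orbit give the same mean value $\mm(\Psi_M)$, hence
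\begin{equation}\label{mean}
\mm(\Psi_M) = \omega(\nu) \mm(\Psi_L), \qquad M \in \mathcal{N}(\nu).
\end{equation}

\begin{lemma}\label{hecke}
We have $\omega(p) \ll p^{-(n+1)/2}$ and $\omega(p^2) \ll p^{-n}$.
\end{lemma}

\noindent\textbf{Proof.} Let $1, \beta_1^{\pm 1}, \ldots, \beta_n^{\pm 1}$ be the Satake parameters at $p$ of the standard $L$-function of $F$. We use Arthur's classification \cite{Ar}, in the form given in \cite[Chapter 8]{CL}. There exist self-dual cuspidal representations $\pi_i$ of ${\rm PGL}_{n_i}$ of level one and integers $d_i \geq 1$ with the following properties, in which $j$ runs through $\frac{d_i-1}{2}, \frac{d_i-3}{2}, \ldots, \frac{1-d_i}{2}$. The Satake parameters of $F$ are the numbers $\beta p^{j}$ with $\beta$ a Satake parameter of $\pi_i$. The numbers
\begin{equation}\label{inf}
0, \ \pm (k-1), \ \ldots, \ \pm (k-n)
\end{equation}
are, with multiplicity, the numbers $\lambda + j$ with $\lambda$ an entry of the infinitesimal character of $\pi_i$.

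Since $k \geq n+2$, the longest runs of consecutive integers in \eqref{inf} have length $n$, and there are two of them. Thus $d_i \leq n$. If $d_i = n$, then $n_i = 2$ and $\pi_i$ is generated by a holomorphic cusp form of weight $2k-n$, so that $|\beta| = 1$ by Deligne's theorem. If $d_i \leq n-1$, we use the bound $|\beta| < p^{1/2}$ of Jacquet and Shalika \cite{JS}. Altogether
$$|\beta_l^{\pm 1}| \leq p^{(n-1)/2}, \qquad 1 \leq l \leq n.$$
Let $\rho_1 = n$ and $\rho_2 = 2n-1$. For $j = 1, 2$ we have $\#\mathcal{N}(p^j) \asymp p^{2\rho_j}$. By Macdonald's formula \cite{Ma}, the eigenvalue $\omega(p^j)\#\mathcal{N}(p^j)$ of the double coset is $p^{\rho_j}$ times a polynomial of degree $j$ in the $\beta_l^{\pm 1}$ whose coefficients are bounded in terms of $n$. Hence $\omega(p^j) \ll p^{-\rho_j + j(n-1)/2}$, as claimed. \qed

\section{Interlude: counting Lagrangian subspaces}

We let $\ell$ run through the Lagrangian subspaces of $\Q^{2n}$. They form a single $\Gamma$-orbit. The stabilizer of $\ell_0 = \{0\} \times \Q^n$ is the Siegel parabolic subgroup $\Gamma_{\infty}$ of $\Gamma$. For a lattice $N \subseteq \Q^{2n}$ and $Z = g \cdot iI$ let $H_N(\ell, Z)$ be the euclidean covolume of the rank $n$ lattice $(N \cap \ell)g$. Then
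\begin{equation}\label{height}
H_L(\ell_0\gamma, Z) = (\det \Im \gamma Z)^{-1/2}, \qquad H_{Lh}(\ell, Z) = H_L(\ell h^{-1}, hZ)
\end{equation}
for $\gamma \in \Gamma$ and $h \in \Sp_{2n}(\Q)$. Unfolding gives
\begin{equation}\label{siegel}
\int_{\Gamma \backslash \HH_n} \sum_{\ell} f(H_L(\ell, Z))\, d\mu = \int_{\Gamma_{\infty} \backslash \HH_n} f((\det Y)^{-1/2})\, d\mu = \kappa_n \int_0^{\infty} f(x) x^n dx
\end{equation}
for measurable $f \geq 0$, with a constant $\kappa_n > 0$.

The Siegel Eisenstein series $E(Z, s) = \sum_{\ell} H_L(\ell, Z)^{-s}$ converges for $\Re s > n+1$. With $\Gamma_{\R}(s) = \pi^{-s/2}\Gamma(s/2)$ put
$$\zeta_n(s) = \zeta(s) \prod_{j=1}^{[n/2]} \zeta(2s - 2j) = \sum_{d \geq 1} \frac{z(d)}{d^s}, \qquad \gamma_n(s) = \Gamma_{\R}(s) \prod_{j=1}^{[n/2]} \Gamma_{\R}(2s-2j).$$
We have $z(d) \geq 0$ and $z(1) = 1$, and the series converges at $s = n$. We need three known properties of $\gamma_n(s)\zeta_n(s)E(Z, s)$. It continues meromorphically and is invariant under $s \mapsto n+1-s$, see \cite{Ka, Mi}. Its poles are simple and contained in $\{0, 1, \ldots, n+1\}$, see \cite[Theorem 1.1]{KR}. It is of finite order in $s$, see \cite{Mu}.

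Fix once and for all a non-zero smooth function $w \geq 0$ with support in $[1, 2]$. Define $w_1 \in C_c^{\infty}(\R_{>0})$ by its Mellin transform
\begin{equation}\label{w1}
\widehat{w}_1(s) = \widehat{w}(s) \prod_{i=0}^{n+1} (2^{s-n-1} - 2^{-i}),
\end{equation}
and let
$$W(x) = \sum_d z(d) w(dx), \qquad W_1(x) = \sum_d z(d) w_1(dx).$$
Both functions vanish for large $x$ and are $O(x^{-n})$.

\begin{lemma}\label{level1}
For every self-dual lattice $N$ and every $R > 0$ we have
$$\Bigl\| \sum_{\ell} W_1\Bigl(\frac{H_N(\ell, \cdot)}{R}\Bigr) \Bigr\| \ll \min(1, R^{n+1}).$$
\end{lemma}

\noindent\textbf{Proof.} By \eqref{height} we may assume $N = L$. The bound $R^{n+1}$ follows from \eqref{siegel}. By Mellin inversion the sum equals
$$\int_{(n+2)} \widehat{w}_1(s) R^s \zeta_n(s) E(Z, s) \frac{ds}{2\pi i}.$$
The integrand is entire by \eqref{w1}, and it decays rapidly in vertical strips by the Phragm\'en--Lindel\"of principle. We move the contour to $\Re s = -1$ and apply the functional equation. This gives
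$$R^{n+1} \sum_d z(d) \sum_{\ell} w^{\ast}\bigl(dR H_L(\ell, Z)\bigr),$$
where
$$w^{\ast}(x) = \int_{(n+2)} \widehat{w}_1(n+1-s) \frac{\gamma_n(s)}{\gamma_n(n+1-s)} x^{-s} \frac{ds}{2\pi i}.$$
The last integrand is holomorphic for $\Re s > [n/2]$, so that $w^{\ast}(x) \ll \min(x^{-n}, x^{-n-2})$. Applying \eqref{siegel} to $|w^{\ast}|$, we find that the norm is $\ll R^{n+1} \sum_d z(d) (dR)^{-n-1} \ll 1$. \qed \\

Next we impose congruence conditions on $\ell$. Let $M \in \mathcal{N}(\nu)$. The dual of $L+M$ is $L \cap M$, so
$$A_M = (L+M)/(L \cap M)$$
is a group of order $\nu^2$ with a non-degenerate alternating pairing into $\Q/\Z$. We denote images in $A_M$ by a bar. Then $A_M = \bar L \oplus \bar M$, the two summands are dual to each other, and the $p$-part of $A_M$ is a symplectic space of dimension $2j$ over $\F_p$ if $p^j \,\|\, \nu$. The map $N \mapsto \bar N$ is a bijection from the self-dual lattices between $L \cap M$ and $L+M$ to the Lagrangian subgroups of $A_M$.

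For a Lagrangian subspace $\ell$ let $\bar\ell$ be the image of $\ell \cap (L+M)$. This is a Lagrangian subgroup, since the dual of $(\ell \cap (L+M)) + (L \cap M)$ is
$$(\ell + (L \cap M)) \cap (L+M) = (\ell \cap (L+M)) + (L \cap M).$$
For $N$ as above, a vector of $\ell \cap (L+M)$ lies in $N$ if and only if its image lies in $\bar N$. Therefore
\begin{equation}\label{index}
H_N(\ell, Z) = [\bar\ell : \bar\ell \cap \bar N] \, H_{L+M}(\ell, Z).
\end{equation}
For a Lagrangian subgroup $\lambda$ of $A_M$ we put
$$E_{M, \lambda}(Z; R) = \sum_{\bar\ell = \lambda} W_1\Bigl(\frac{H_{L+M}(\ell, Z)}{R}\Bigr).$$
This function is invariant under the principal congruence subgroup of level $\nu^2$.

\begin{lemma}\label{cong}
We have $\|E_{M, \lambda}(\cdot\,; R)\| \ll R^3$, uniformly in $\nu$, $M$, $\lambda$ and $R > 0$.
\end{lemma}

\noindent\textbf{Proof.} Fix $M$ and $R_0 > 0$, and let $K$ be the supremum of $R^{-3}\|E_{M, \lambda}(\cdot\,; R)\|$ over all $\lambda$ and all $R \leq R_0$. By \eqref{siegel} and \eqref{index} the norm is $O(R^{n+1})$, so $K$ is finite. Given $\lambda$, let $N$ be the self-dual lattice with $\bar N = \lambda$. By \eqref{index},
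$$\sum_{\ell} W_1\Bigl(\frac{H_N(\ell, Z)}{R}\Bigr) = E_{M, \lambda}(Z; R) + \sum_{\lambda' \neq \lambda} E_{M, \lambda'}\Bigl(Z; \frac{R}{[\lambda' : \lambda' \cap \lambda]}\Bigr).$$
The left hand side has norm $O(R^3)$ by Lemma \ref{level1}. Hence
$$K \leq O(1) + \sigma K, \qquad \sigma = \sum_{\lambda' \neq \lambda} [\lambda' : \lambda' \cap \lambda]^{-3}.$$
In $\F_p^2$ there are $p$ lines other than a given one. In $\F_p^4$ there are $p^2+p$ Lagrangian planes meeting a given one in a line, and $p^3$ meeting it trivially. Thus $\sigma = \prod_{p \mid \nu}(1 + p^{-2}) - 1$ if $\nu$ is squarefree, and $\sigma = p^{-1} + p^{-2} + p^{-3}$ if $\nu = p^2$. In all cases $\sigma < 1/2$, so that $K \ll 1$ independently of $R_0$. \qed

\section{Additive twists of small rank}

For $S \in \Sym_n(\Q/\Z)$ let
$$M_S = L \left(\begin{matrix} I & S \\ 0 & I \end{matrix}\right) = \{(x, xS + y) \mid x, y \in \Z^n\}.$$
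Then $\Psi_{M_S}(Z) = (\det Y)^k F(Z+S)\overline{F(Z)}$. The map $S \mapsto M_S$ is a bijection onto the set of self-dual lattices $M$ with $M \cap \ell_0 = L \cap \ell_0$. Indeed, by duality such a lattice projects onto $\Z^n$ in the first $n$ coordinates, so it has the displayed shape for some matrix $S$, and integrality of the symplectic form makes $S$ symmetric modulo one. Let $\mathscr{S}(\nu)$ be the set of $S$ with $M_S \in \mathcal{N}(\nu)$. Explicitly, these are the sums $\sum_{p^j \| \nu} S_p/p$ with $S_p \in \Sym_n(\F_p)$ of rank $j$.

The \emph{type} of $S$ is the isometry class of the $\Q/\Z$-valued form $xSx'^{\top}$ on the finite group $\Z^n/\{x \mid xS = 0\}$. Two elements of $\mathscr{S}(\nu)$ have the same type if and only if for each $p$ their components $S_p$ are congruent under $\GL_n(\F_p)$. We call a function $\phi$ \emph{admissible} if it is a finite sum
\begin{equation}\label{phi}
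\phi(T) = \sum_{\nu} \sum_{S \in \mathscr{S}(\nu)} c(S) e(\tr TS)
\end{equation}
in which $c(S)$ depends only on the type of $S$. In this case $\phi(T)$ depends only on $[T]$. We measure the size of $\phi$ by the two quantities
$$\mathcal{M}(\phi) = \sum_{\nu} |\omega(\nu)| \sum_{S \in \mathscr{S}(\nu)} |c(S)|, \qquad \mathcal{E}(\phi) = \sum_{\nu} \nu^{2n-2} \max_{S \in \mathscr{S}(\nu)} |c(S)|.$$

The function $\Psi = \sum_S c(S)\Psi_{M_S}$ is bounded and invariant under $\Gamma_{\infty}$. For $R > 0$ we consider the Rankin--Selberg integral
\begin{equation}\label{defA}
\mathcal{A}(\phi, R) = \frac{1}{R^{n+1}} \int_{\Gamma_{\infty} \backslash \HH_n} \Psi(Z) W\Bigl(\frac{(\det Y)^{-1/2}}{R}\Bigr) d\mu.
\end{equation}
We integrate over $U$, unfold the action of $\GL_n(\Z)$ and replace $Y$ by $(2T)^{-1/2} Y (2T)^{-1/2}$. This gives
\begin{equation}\label{unfold}
\mathcal{A}(\phi, R) = \sum_{[T]} \frac{|a(T)|^2 \phi(T)}{\#\Aut(T) D(T)^k} \, \Omega\Bigl(\frac{D(T)^{1/2}}{R}\Bigr),
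\end{equation}
where
$$\Omega(x) = 2x^{n+1} \int_{Y > 0} (\det Y)^{k-n-1} e^{-2\pi \tr Y} W\Bigl(\frac{x}{(\det Y)^{1/2}}\Bigr) dY.$$
The function $\Omega$ is positive and continuous on $\R_{>0}$, and $\Omega(x) \ll_C \min(x, x^{-C})$ for every $C > 0$. From \eqref{defA} and \eqref{siegel} we see that
\begin{equation}\label{trivial}
\mathcal{A}(1, R) \ll 1, \quad \text{and hence} \quad \sum_{D \leq X} r(D) \ll X^k.
\end{equation}
Let $\tau$ be the operator that replaces $R$ by $2R$.

\begin{lemma}\label{recur}
For admissible $\phi$ the limit of $\mathcal{A}(\phi, R)$ as $R \rightarrow \infty$ exists and is $O(\mathcal{M}(\phi))$. Moreover,
\begin{equation}\label{rec}
\prod_{i=0}^{n+1} (\tau - 2^{-i}) \, \mathcal{A}(\phi, R) \ll \mathcal{E}(\phi) R^{2-n}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} The function $\Psi$ is continuous and invariant under a congruence subgroup. By the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{KM}, for fixed $Y_0 > 0$ the average of $\Psi(U + itY_0)$ over $U \in \Sym_n(\R/\Z)$ tends to $\mm(\Psi)$ as $t \rightarrow 0$. By dominated convergence $\mathcal{A}(\phi, R)$ tends to $\kappa_n \mm(\Psi) \int W(x)x^n dx$. The first assertion now follows from \eqref{mean}.

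By \eqref{w1}, the left hand side of \eqref{rec} is the expression \eqref{defA} with $W_1$ in place of $W$. We fold this integral up to $\Gamma \backslash \HH_n$. Let $M \in \mathcal{N}(\nu)$. Since $\bar L \cap \bar M = 0$, the condition $M \cap \ell = L \cap \ell$ holds if and only if $\bar\ell$ meets both $\bar L$ and $\bar M$ trivially. If a Lagrangian subgroup $\lambda$ has this property, then $A_M = \bar L \oplus \lambda$. Decomposing $m, m' \in \bar M$ accordingly as $m_1 + m_2$ and $m_1' + m_2'$, we obtain a bilinear form $\langle m_1, m_2' \rangle$ on $\bar M$. For $M = M_S$ and $\lambda = \bar\ell_0$ the decomposition is $(x, xS) = (x, 0) + (0, xS)$, so the isometry class of this form is the type of $S$.

We define $c(M, \lambda)$ to be the value of $c$ on this isometry class, and to be zero if $\lambda$ meets $\bar L$ or $\bar M$ non-trivially. Then $c(M, \bar\ell)$ is invariant under $(M, \ell) \mapsto (M\gamma, \ell\gamma)$ for $\gamma \in \Gamma$, and $\Psi = \sum_{\nu} \sum_{M \in \mathcal{N}(\nu)} c(M, \bar\ell_0)\Psi_M$. If $c(M, \bar\ell) \neq 0$, then $H_L(\ell, Z) = \nu H_{L+M}(\ell, Z)$ by \eqref{index}. Hence the left hand side of \eqref{rec} equals
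$$\frac{1}{R^{n+1}} \int_{\Gamma \backslash \HH_n} \sum_{\nu} \sum_{M \in \mathcal{N}(\nu)} \Psi_M(Z) \sum_{\lambda} c(M, \lambda) E_{M, \lambda}\Bigl(Z; \frac{R}{\nu}\Bigr) d\mu.$$
A pair $(M, \lambda)$ is determined by the subgroup $(L+M)/L$ of $(\Q/\Z)^{2n}$ together with two Lagrangian subgroups of $A_M$. For given $\nu$ the number of pairs is therefore
$$\ll \prod_{p^j \| \nu} p^{j(2n-j)} p^{j(j+1)} = \nu^{2n+1}.$$
By Lemma \ref{cong} and the boundedness of $\Psi_M$, each pair contributes $O(|c(M, \lambda)| \nu^{-3} R^{2-n})$. This proves \eqref{rec}. \qed \\

We use \eqref{rec} as a linear recurrence, which propagates a crude bound from small to large $R$.

\begin{lemma}\label{prop}
Let $P \geq 3$ and $B \geq 1$. Let $\phi$ be admissible with $0 \leq \phi \ll P^{n+2}$, and suppose that
$$\phi(T) \ll B \quad \text{whenever } D(T) < P^6, \qquad \mathcal{E}(\phi) \ll BP^{3n-6}.$$
Then for all $X \geq 1$ we have
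$$\sum_{\substack{[T]\\ D(T) \leq X}} \frac{|a(T)|^2 \phi(T)}{\#\Aut(T)} \ll X^k \Bigl( \mathcal{M}(\phi) + \frac{BP^{3+\varepsilon}}{X^{1/2}}\Bigr).$$
\end{lemma}

\noindent\textbf{Proof.} By \eqref{unfold}, positivity and a dyadic decomposition it suffices to show
\begin{equation}\label{goal}
\mathcal{A}(\phi, R) \ll \mathcal{M}(\phi) + BP^{3+\varepsilon}R^{-1}
\end{equation}
for all $R > 0$. Let $R_0 = P^{3-\delta}$ with a small fixed $\delta > 0$. If $R \leq 2^{n+2}R_0$, the terms with $D(T) \geq P^6$ contribute $O(1)$ to \eqref{unfold}, by \eqref{trivial} and the rapid decay of $\Omega$. The remaining terms contribute $O(B)$ by \eqref{trivial}. Thus $\mathcal{A}(\phi, R) \ll B$ in this range, which proves \eqref{goal} for $R \leq R_0$.

For $R > R_0$ write $R = 2^JR_1$ with $R_0 \leq R_1 < 2R_0$. Put $u_j = \mathcal{A}(\phi, 2^jR_1)$, so that $\tau u_j = u_{j+1}$, and let $B_1 = BP^{n\delta}$. We have just seen that $u_0, \ldots, u_{n+1} \ll B_1$. As $n \geq 4$, Lemma \ref{recur} gives
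$$\prod_{i=0}^{n+1} (\tau - 2^{-i})\, u_j \ll B\Bigl(\frac{P^3}{2^jR_1}\Bigr)^{n-2} \ll B_1 3^{-j}.$$
If a sequence satisfies $v_0 \ll B_1$ and $v_{j+1} - xv_j \ll B_1y^j$ with fixed positive numbers $x \neq y$, then $v_j \ll B_1\max(x, y)^j$. We use this to remove the factors with $i = n+1, n, \ldots, 1$ one after the other, and arrive at $u_{j+1} - u_j \ll B_12^{-j}$. Summing over $j \geq J$ and using the first assertion of Lemma \ref{recur}, we obtain $u_J \ll \mathcal{M}(\phi) + B_12^{-J}$. With $\delta = \varepsilon/n$ this is \eqref{goal}. \qed

\section{Quadratic Gauss sums}

Let $\chi = (\frac{\cdot}{p})$ and $G_p = \sum_{x \, (\text{mod } p)} e(x^2/p)$. We write $\varrho_p(T)$ for the corank of $T$ modulo $p$, so that $p^{\varrho_p(T)} \mid D(T)$. Define
$$g_p(T) = \frac{\chi(2)^n}{(p-1)G_p^n} \sum_{b \in \F_p^{\times}} \chi(b)^n \sum_{x \in \F_p^n} e\Bigl(\frac{bT[x]}{p}\Bigr), \qquad h_p(T) = \frac{1}{p^n} \Bigl| \sum_{x \in \F_p^n} e\Bigl(\frac{T[x]}{p}\Bigr)\Bigr|^2.$$

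\begin{lemma}\label{gauss}
{\rm (a)} We have $h_p(T) = p^{\varrho_p(T)}$. If $p \nmid D(T)$, then $g_p(T) = \chi(D(T))$. In general $|g_p(T)| = p^{\varrho_p(T)/2}$ if $\varrho_p(T)$ is even, and $g_p(T) = 0$ otherwise.

{\rm (b)} The function $h_p$ is admissible, with $\mathcal{M}(h_p) \ll 1$ and $\mathcal{E}(h_p) \ll p^{3n-3}$.

{\rm (c)} For $P \geq 3$ and $|\alpha_p| \leq 1$ the function
$$\phi_{\alpha}(T) = \Bigl|\sum_{P < p \leq 2P} \alpha_p g_p(T)\Bigr|^2$$
is admissible, with $\mathcal{M}(\phi_{\alpha}) \ll P$ and $\mathcal{E}(\phi_{\alpha}) \ll P^{3n-2}$.
\end{lemma}

\noindent\textbf{Proof.} Let $\varrho = \varrho_p(T)$. We diagonalize $T$ over $\F_p$ and let $t$ be the product of the non-zero diagonal entries. Then
$$\sum_{x \in \F_p^n} e(bT[x]/p) = p^{\varrho} \chi(t) \chi(b)^{n-\varrho} G_p^{n-\varrho}.$$
If $\varrho = 0$, then $\chi(t) = \chi(2)^n\chi(D(T))$. This gives (a).

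Next we note that $bT[x] = \tr(T \cdot bx^{\top}x)$. There are $p^n$ matrices in $\Sym_n(\F_p)$ of rank at most one, and each of them equals $bx^{\top}x$ for exactly $p-1$ pairs $(b, x)$. Hence $g_p(T)$ is a linear combination of the characters $e(\tr TS_1/p)$ with ${\rm rk}\, S_1 \leq 1$, with coefficients $O(p^{-n/2})$. The same is true of $p^{-n/2}\sum_x e(T[x]/p)$. It follows that $h_p$ and $\phi_{\alpha}$ have expansions of the form \eqref{phi}. Both functions depend only on $T$ modulo the product $Q$ of the primes involved, and they are invariant under $\GL_n(\Z/Q\Z)$. Their Fourier coefficients share this invariance, so they are admissible.

A non-zero matrix $S_p \in \Sym_n(\F_p)$ has at most $p+1$ representations $S_p = S_1 - S_2$ with $S_1, S_2$ of rank at most one. Indeed, if $S_p$ has rank one, then $S_1$ is a multiple of $S_p$. If $S_p$ has rank two, then the row space of $S_1$ is one of the $p+1$ lines in that of $S_p$. This line determines $S_1$ up to a scalar, and the condition ${\rm rk}(S_1 - S_p) = 1$ determines the scalar.

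For $h_p$ we conclude that $c(0) \ll 1$ and that $c(S) \ll p^{1-n}$ for $S \in \mathscr{S}(p) \cup \mathscr{S}(p^2)$. Since $\#\mathscr{S}(p) \leq p^n$ and $\#\mathscr{S}(p^2) \ll p^{2n-1}$, Lemma \ref{hecke} gives
$$\mathcal{M}(h_p) \ll 1 + p^{1-n}\bigl(p^n p^{-(n+1)/2} + p^{2n-1}p^{-n}\bigr) \ll 1, \qquad \mathcal{E}(h_p) \ll p^{1-n} p^{4n-4}.$$
This proves (b). For $\phi_{\alpha}$ the same count gives
$$c(S) \ll \begin{cases} P, & S = 0,\\ P^{1-n}, & S \in \mathscr{S}(p) \cup \mathscr{S}(p^2),\\ P^{-n}, & S \in \mathscr{S}(pp'), \ p \neq p', \end{cases}$$
for $p, p' \in (P, 2P]$, and $c(S) = 0$ otherwise. By the computation just made, the first two cases contribute $O(P)$ to $\mathcal{M}(\phi_{\alpha})$ and $O(P^{3n-2})$ to $\mathcal{E}(\phi_{\alpha})$. The third case contributes $O(P^2 \cdot P^{-n} \cdot P^{2n} \cdot P^{-n-1}) = O(P)$ and $O(P^2 \cdot P^{-n} \cdot P^{4n-4}) = O(P^{3n-2})$, respectively. \qed

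\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

In this section and the next, all sums over $p$ are restricted to $P < p \leq 2P$. By Lemma \ref{gauss}(a) we have $\phi_{\alpha} \ll P^{n+2}$. If $D(T) < P^6$, then $\sum_p \varrho_p(T) \leq 5$. As $g_p(T)$ vanishes for odd corank, at most two of the numbers $|g_p(T)|$ exceed $1$, and these are at most $p^2$. Hence $\phi_{\alpha}(T) \ll P^4$ for such $T$. By Lemma \ref{gauss}(c) we can apply Lemma \ref{prop} with $B = P^4$, and obtain
\begin{equation}\label{amp}
\sum_{\substack{[T]\\ D(T) \leq X}} \frac{|a(T)|^2\phi_{\alpha}(T)}{\#\Aut(T)} \ll X^k\Bigl(P + \frac{P^{7+\varepsilon}}{X^{1/2}}\Bigr)
\end{equation}
uniformly in $\alpha$. Averaging over all choices of signs $\alpha_p = \pm 1$, we see that \eqref{amp} remains true with $\sum_p |g_p(T)|^2$ in place of $\phi_{\alpha}(T)$. Now
$$\sum_p \alpha_p \Bigl(\frac{D(T)}{p}\Bigr) = \sum_p \alpha_p g_p(T) - \sum_{p \mid D(T)} \alpha_p g_p(T),$$
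and so, by the Cauchy--Schwarz inequality,
$$\Bigl|\sum_p \alpha_p \Bigl(\frac{D(T)}{p}\Bigr)\Bigr|^2 \ll \phi_{\alpha}(T) + \log(2X) \sum_p |g_p(T)|^2$$
for $D(T) \leq X$. This proves Theorem \ref{thm2}. \\

For Theorem \ref{thm3} we apply Lemma \ref{prop} to $\phi = h_p$ with $P = p$ and $B = p^5$. The hypotheses hold by Lemma \ref{gauss}(a) and (b). Since $h_p(T) \geq p$ whenever $p \mid D(T)$, we obtain
$$p \sum_{\substack{D \leq X\\ p \mid D}} r(D) \ll X^k\Bigl(1 + \frac{p^{8+\varepsilon}}{X^{1/2}}\Bigr),$$
as required.

\section{Proof of Theorem \ref{thm1}}

We may assume that $X$ is large. Choose $P = X^{1/12}$ and $\alpha_p = (\frac{D_0}{p})$. If $D = D_0f^2 \leq X$, then at most twelve primes $p > P$ divide $D$, and hence
$$\sum_p \alpha_p\Bigl(\frac{D}{p}\Bigr) = \#\{P < p \leq 2P \mid p \nmid D\} \gg \frac{P}{\log P}.$$
We drop all other $D$ from the sum in Theorem \ref{thm2} and note that $P^7X^{-1/2} = P$. This gives
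$$\frac{P^2}{(\log P)^2} \sum_{D_0f^2 \leq X} r(D_0f^2) \ll X^{k+\varepsilon}P,$$
which is \eqref{class}. The bound for $r(D)$ is the special case $D_0 = X = D$. Corollary \ref{cor} follows from it, because $\#\Aut(T)$ is bounded in terms of $n$.

\end{document}
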